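\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\M}{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the spectral drop limit\\ for the optimal survival threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the least positive principal eigenvalue of the Neumann Laplacian in a
Lipschitz box, among weights equal to $1$ on a set of given measure and to $-\beta$
elsewhere. Mazzoleni, Pellacci and Verzini compared this value, from both sides, with that
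of the spectral drop problem, and deduced convergence as $\beta\to+\infty$. We give a
short proof of their theorem, with a better lower bound. The bound comes from Chebyshev's
inequality applied to an arbitrary test function, and the limit from Rellich's theorem.
No eigenfunctions, properties of optimal sets or $\gamma$-convergence are needed. As a
by-product, the error is $O(\beta^{-1/2})$ in every box.
\end{abstract}

\section{Introduction}

This note compares two eigenvalue optimization problems posed in the same box $\Om$, which
throughout is a bounded, connected, open subset of $\R^N$, $N\ge2$, with Lipschitz
boundary.

The first one comes from population dynamics. A species diffuses in $\Om$, with growth
rate $1$ in a favorable region $D$ and $-\beta$ outside it. Its persistence is governed by
the positive principal eigenvalue of the Neumann Laplacian with this weight, and small
eigenvalues are advantageous \cite{CC,LY}. One therefore looks for the best region of a
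given size.

\begin{definition}
For $0<\delta<|\Om|$, $\beta>\delta/(|\Om|-\delta)$ and a measurable $D\subset\Om$ of
measure $\delta$, set
\[
\lambda(\beta,D):=\inf\left\{
\frac{\int_\Om|\nabla u|^2}{\int_D u^2-\beta\int_{\Om\setminus D}u^2}:\
u\in H^1(\Om),\ \int_D u^2>\beta\int_{\Om\setminus D}u^2\right\}.
\]
The \emph{optimal survival threshold} is
$\Lambda(\beta,\delta):=\inf\{\lambda(\beta,D): D\subset\Om\text{ measurable},\ |D|=\delta\}$.
\end{definition}

In the second problem, due to Buttazzo and Velichkov \cite{BV}, the test functions are
required to vanish outside $D$, while they remain free on $\partial\Om$.

\begin{definition}
For a quasi-open $D\subset\Om$, let $H^1_0(D,\Om)$ consist of the functions of $H^1(\Om)$
which vanish quasi-everywhere in $\Om\setminus D$, and set
\[
\mu(D,\Om):=\inf\left\{\int_\Om|\nabla v|^2:\ v\in H^1_0(D,\Om),\ \int_\Om v^2=1\right\}.
\]
For $0<\delta<|\Om|$, the value of the \emph{spectral drop problem} is
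\[
\M(\delta):=\inf\{\mu(D,\Om): D\subset\Om\text{ quasi-open},\ |D|=\delta\}.
\]
\end{definition}

These infima are known to be minima \cite{LY,BV}, but we shall not use this fact. The
central result of Mazzoleni, Pellacci and Verzini \cite[Theorem 1.4]{MPV} states that the
second problem is the limit of the first. We prove it in the following sharper form.

\begin{theorem}\label{thm:main}
Let $0<\delta<|\Om|$. Whenever $\beta>\delta/(|\Om|-\delta)$ and
$\delta/\beta<\eps<|\Om|-\delta$,
\begin{equation}\label{eq:bounds}
\left(1-\frac{\delta}{\eps\beta}\right)\M(\delta+\eps)\le\Lambda(\beta,\delta)\le\M(\delta).
\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\lim_{\beta\to+\infty}\Lambda(\beta,\delta)=\M(\delta)
=\min_{|D|=\delta}\ \lim_{\beta\to+\infty}\lambda(\beta,D),
\end{equation}
where the minimum may be taken over measurable or over quasi-open subsets of $\Om$.
\end{theorem}

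Write $\theta=\delta/(\eps\beta)\in(0,1)$. The statement in \cite{MPV} has the factor
$(1-\sqrt\theta)^2$ in place of $1-\theta$, and it follows from ours because
$1-\theta=(1-\sqrt\theta)(1+\sqrt\theta)$.

The proof in \cite{MPV} works with optimizers. The lower bound is obtained by truncating an
optimal eigenfunction, and it relies on the results of \cite{LY} that an optimal set exists,
that it is a superlevel set of the eigenfunction, and that all level sets are negligible.
The limit $\eps\to0$ is then taken along optimal spectral drops, using their existence and
the compactness and semicontinuity theory for weak $\gamma$-convergence from \cite{BV}.

We keep from \cite{MPV} the idea of truncating at the price of an extra volume $\eps$, as
well as the test function comparison behind the upper bound. The new point is to read the
truncation level off the penalty term:
\[
t^2=\frac1\eps\int_{\Om\setminus D}u^2 .
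\]
This choice makes sense for \emph{every} function $u$ and \emph{every} set $D$. Chebyshev's
inequality bounds the extra volume by $\eps$, and the error caused by the truncation is
exactly compensated by the penalty. No information on optimizers is then required.

The other ingredients are standard. Replacing a constraint on sets by a constraint on the
support of a function is customary in shape optimization, see for instance \cite{BL}. It
lets us pass to the limit by ordinary compactness in $H^1$. Compactness arguments of this
type appear in \cite{K} for a fixed set $D$, and in \cite{FGM,SSS} for optimal potentials of
diverging height.

The better factor in \eqref{eq:bounds} also improves the speed of convergence. The rate
$\beta^{-1/3}$ was obtained in \cite{MPV2} for convex polygons and small $\delta$. We have
the following complement, which plays no role in the proof of Theorem \ref{thm:main}.

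\begin{proposition}\label{prop:rate}
For every $0<\delta<|\Om|$ there is $C=C(\Om,\delta)$ such that, for all large $\beta$,
\[
0\le \M(\delta)-\Lambda(\beta,\delta)\le C\beta^{-1/2}.
\]
\end{proposition}

The exponent cannot be improved in general (Remark \ref{rem:sharp}). The further results of
\cite{MPV}, on the shape of small spectral drops, rest on relative isoperimetric
inequalities and are not reproved here. For the different regime in which $\beta$ is fixed
and $\delta\to0$, see \cite{MPV3,FMPV}.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:prelim} rewrites $\M$ in terms of functions, and Section \ref{sec:proof}
proves Theorem \ref{thm:main}. Section \ref{sec:rate} deals with Proposition
\ref{prop:rate}.

\medskip
\noindent\textbf{Notation.}
We write $|E|$ for the Lebesgue measure of $E$, $\|\cdot\|$ for the norm of $L^2(\Om)$,
$a^+=\max\{a,0\}$, and $B_r=\{x\in\R^N:|x|<r\}$.

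\section{Preliminaries on the spectral drop problem}\label{sec:prelim}

Capacity enters only through the definition of $\M$, and the following basic facts suffice
to remove it (see \cite[Chapter 3]{HP}). Sets of zero capacity have zero measure. Every
$v\in H^1(\Om)$ has a quasi-continuous representative, with which it is identified, and
$\{v\ne0\}$ is then quasi-open. The union of a quasi-open set and an open set is quasi-open.

\begin{lemma}\label{lem:functions}
Let $0<s<|\Om|$. A function $v\in H^1(\Om)$ belongs to $H^1_0(D,\Om)$ for some quasi-open
$D\subset\Om$ of measure $s$ if and only if $|\{v\ne0\}|\le s$. Hence
\begin{equation}\label{eq:functions}
\M(s)=\inf\left\{\|\nabla v\|^2:\ v\in H^1(\Om),\ \|v\|=1,\ |\{v\ne0\}|\le s\right\}<+\infty.
\end{equation}
\end{lemma}

\begin{proof}
A function in $H^1_0(D,\Om)$ vanishes a.e.\ outside $D$, which gives one implication. For
the other, take $D=\{v\ne0\}\cup(B_r\cap\Om)$. As $r$ increases from $0$, the measure of this
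quasi-open set varies continuously from $|\{v\ne0\}|$ to $|\Om|$, so it equals $s$ for some
$r\ge0$. The infimum is finite since bump functions with small support are admissible.
\end{proof}

\section{Asymptotic analysis as \texorpdfstring{$\beta\to+\infty$}{beta tends to infinity}}
\label{sec:proof}

The lower bound in \eqref{eq:bounds} is a consequence of the next inequality.

\begin{lemma}\label{lem:key}
Let $\delta,\beta,\eps$ be as in Theorem \ref{thm:main} and $\theta=\delta/(\eps\beta)$. For
every measurable $D\subset\Om$ with $|D|=\delta$ and every $u\in H^1(\Om)$,
\[
(1-\theta)\M(\delta+\eps)\left(\int_D u^2-\beta\int_{\Om\setminus D}u^2\right)
\le\int_\Om|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Define $t\ge0$ by $\eps t^2=\int_{\Om\setminus D}u^2$, and let $v=(|u|-t)^+\in H^1(\Om)$. By
Chebyshev's inequality, $|\{|u|>t\}\setminus D|\le\eps$ (if $t=0$, this set is negligible).
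Thus $|\{v\ne0\}|\le\delta+\eps$, and \eqref{eq:functions} gives
\begin{equation}\label{eq:one}
\M(\delta+\eps)\,\|v\|^2\le\|\nabla v\|^2\le\|\nabla u\|^2 .
\end{equation}
By convexity of the square, $u^2\le(v+t)^2\le v^2/(1-\theta)+t^2/\theta$. Integrating over
$D$ and using $\delta/\theta=\beta\eps$, we find
\begin{equation}\label{eq:two}
\int_D u^2\le\frac{\|v\|^2}{1-\theta}+\beta\eps t^2
=\frac{\|v\|^2}{1-\theta}+\beta\int_{\Om\setminus D}u^2 .
\end{equation}
Together, \eqref{eq:one} and \eqref{eq:two} prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The bounds.} The first inequality in \eqref{eq:bounds} follows from Lemma
\ref{lem:key}. If $D$ is quasi-open, the penalty term vanishes on $H^1_0(D,\Om)$, so
$\lambda(\beta,D)\le\mu(D,\Om)$. This gives the second inequality.

\smallskip
\emph{The limit.} By their definition, $\lambda(\beta,D)$ and $\Lambda(\beta,\delta)$ are
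nondecreasing in $\beta$. Let $L=\lim_{\beta\to+\infty}\Lambda(\beta,\delta)\le\M(\delta)$.
Sending $\beta\to+\infty$ in \eqref{eq:bounds}, we get $\M(\delta+\eps)\le L$ for every
$0<\eps<|\Om|-\delta$. By \eqref{eq:functions}, for large $n$ there are $v_n\in H^1(\Om)$ with
\[
\|v_n\|=1,\qquad |\{v_n\ne0\}|\le\delta+\tfrac1n,\qquad \|\nabla v_n\|^2\le L+\tfrac1n .
\]
By Rellich's theorem, a subsequence converges to some $v$ weakly in $H^1(\Om)$, strongly in
$L^2(\Om)$ and a.e. Then $\|v\|=1$ and $\|\nabla v\|^2\le L$. Almost every point of
$\{v\ne0\}$ eventually belongs to $\{v_n\ne0\}$, so $|\{v\ne0\}|\le\delta$ by Fatou's lemma.
Using \eqref{eq:functions} again,
\[
\M(\delta)\le\|\nabla v\|^2\le L\le\M(\delta).
\]

\emph{The exchange of limit and minimum.} Every measurable $D$ of measure $\delta$ satisfies
$\lim_{\beta\to+\infty}\lambda(\beta,D)\ge L=\M(\delta)$. On the other hand, Lemma
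\ref{lem:functions} provides a quasi-open $D^*$ of measure $\delta$ with
$v\in H^1_0(D^*,\Om)$, and $\lambda(\beta,D^*)\le\|\nabla v\|^2=\M(\delta)$ for all $\beta$.
This completes the proof of \eqref{eq:limit}.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

To obtain a rate we need a quantitative version of the right continuity of $\M$. It follows
from one more truncation and from the $L^1$ Poincar\'e inequality: there is $P=P(\Om)$ such
that
\begin{equation}\label{eq:poincare}
\int_\Om\int_\Om|w(x)-w(y)|\,dx\,dy\le P\int_\Om|\nabla w|
\qquad\text{for all }w\in W^{1,1}(\Om).
\end{equation}
We use it as in De Giorgi's classical lemma on the measure of the set between two levels
\cite{DG}. Note that $\M>0$, because the minimizer $v$ found in Section \ref{sec:proof} is
not constant and $\Om$ is connected.

\begin{lemma}\label{lem:lip}
Let $0<\delta<|\Om|$ and $K=4P^2|\Om|\,\delta^{-2}(|\Om|-\delta)^{-2}$. If
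$0<\eps\le(|\Om|-\delta)/2$, then
\[
\frac1{\M(\delta+\eps)}\le\frac1{\M(\delta)}+K\eps .
\]
\end{lemma}

\begin{proof}
Let $v\in H^1(\Om)$ satisfy $|\{v\ne0\}|\le\delta+\eps$. Passing to $|v|$, we assume $v\ge0$.
Put
\[
t=\inf\{\tau\ge0:|\{v>\tau\}|\le\delta\},\qquad z=(v-t)^+,\qquad w=\min\{v,t\}.
\]
Then $v=z+w$, $\|\nabla v\|^2=\|\nabla z\|^2+\|\nabla w\|^2$ and $|\{z\ne0\}|\le\delta$.

Suppose $t>0$, so that $|\{v\ge t\}|\ge\delta$. The function $w$ equals $t$ on a set of
measure at least $\delta$, and $0$ on a set of measure at least $(|\Om|-\delta)/2$. Its
gradient vanishes a.e.\ outside $\{0<v<t\}$, whose measure is at most $\eps$. By
\eqref{eq:poincare} and the Cauchy--Schwarz inequality,
\[
\tfrac12\,t\,\delta\,(|\Om|-\delta)\le P\sqrt\eps\,\|\nabla w\| .
\]
Hence $\|w\|^2\le t^2|\Om|\le K\eps\|\nabla w\|^2$, which is also true if $t=0$. Applying
\eqref{eq:functions} to $z$, we conclude that
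\[
\|v\|\le\|z\|+\|w\|\le\frac{\|\nabla z\|}{\sqrt{\M(\delta)}}+\sqrt{K\eps}\,\|\nabla w\|
\le\left(\frac1{\M(\delta)}+K\eps\right)^{1/2}\|\nabla v\| .
\]
Since $v$ is arbitrary, the lemma follows from \eqref{eq:functions} with $s=\delta+\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
For large $\beta$, the choice $\eps=\delta\beta^{-1/2}$ is allowed both in \eqref{eq:bounds}
and in Lemma \ref{lem:lip}. It yields
\[
1\ge\frac{\Lambda(\beta,\delta)}{\M(\delta)}
\ge\frac{1-\beta^{-1/2}}{1+K\delta\M(\delta)\,\beta^{-1/2}}
\ge1-\bigl(1+K\delta\M(\delta)\bigr)\beta^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent $1/2$ is optimal for $\Om=(0,1)^2$ and $\delta<1/\pi$. In this case, by
\cite[Theorem 1.7]{MPV} (used only in this remark), $\M(\delta)$ is achieved by the quarter
disk $D=B_r\cap\Om$ of area $\delta$. Let $\varphi$ be the first Dirichlet eigenfunction of
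the unit disk, extended by zero, and let $u(x)=\varphi\bigl(x/((1+h)r)\bigr)$ with $h>0$
small. By scaling, and because $\varphi$ is Lipschitz,
\[
\|\nabla u\|^2=\frac{\M(\delta)}{(1+h)^2}\,\|u\|^2,
\qquad
\int_{\Om\setminus D}u^2\le c\,h^3\|u\|^2,
\]
with an absolute constant $c>0$. For large $\beta$, choose $h$ so that $c(1+\beta)h^2=1$. Then
$\int_Du^2-\beta\int_{\Om\setminus D}u^2\ge(1-h)\|u\|^2$, and therefore
\[
\Lambda(\beta,\delta)\le\frac{\M(\delta)}{(1+h)^2(1-h)}
=\M(\delta)\left(1-(c\beta)^{-1/2}+O(\beta^{-1})\right).
\]
\end{remark}

\end{document}
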